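\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\Db}{\mathrm D^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spl}{Spl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Smoothness of Bridgeland moduli spaces on Poisson surfaces for arbitrary stability conditions}
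\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on a weak del Pezzo surface the moduli spaces of stable objects are smooth, and hence Poisson, for every Bridgeland stability condition, geometric or not. Conversely, on any surface whose anticanonical divisor is not nef, and for any polarization, we construct a singular moduli space of stable objects of rank one.
\end{abstract}

\section*{Introduction}

Moduli spaces of stable sheaves on a K3 or abelian surface are smooth and symplectic by \cite{Muk}. Inaba \cite{In2} extended this to all simple complexes, so on these surfaces smoothness holds for every Bridgeland stability condition. On a Poisson surface $X$, Bottacin \cite{Bo} obtained Poisson structures on moduli spaces of stable sheaves.

Li and Zhao \cite{LZ} proved that Bridgeland moduli spaces on a Poisson surface are smooth and Poisson for the stability conditions constructed by tilting with respect to a polarization $H$ parallel to $K_X$. When $K_X$ is nontrivial, this forces $X$ to be a del Pezzo surface. The journal version of \cite{LZ} stated the result for every $H$, and the hypothesis was added after Mozgovoy found a gap. Mozgovoy \cite[Section 7]{Moz} then proved that the tilting stability conditions have global dimension two when $-K_X$ is nef. His vanishing theorems give smoothness for these stability conditions on del Pezzo surfaces, with any polarization.

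This leaves two questions: whether the restriction to tilting stability conditions is needed, and whether the statement holds on other Poisson surfaces. We answer both when $K_X^2\neq0$.

\begin{theorem*}[Theorems \ref{thm:smooth} and \ref{thm:singular}, Corollary \ref{cor:poisson}]
Let $X$ be a smooth projective surface.
\begin{enumerate}
\item Suppose that $-K_X$ is nef and big. Then for every Bridgeland stability condition $\sigma$ on $\Db(X)$ and every character $v$, the moduli space $M_\sigma(v)$ of $\sigma$-stable objects is smooth. Every $s\in H^0(X,-K_X)$ induces a Poisson structure on it.
\item Suppose that $-K_X$ is not nef. Then for every polarization $H$ there are a tilting stability condition $\sigma$ with respect to $H$ and a character $v$ of rank one such that $M_\sigma(v)$ is singular.
\end{enumerate}
In particular, if $K_X^2\neq0$, then all moduli spaces of Bridgeland stable objects on $X$ are smooth if and only if $-K_X$ is nef.
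\end{theorem*}

In the first part, $\sigma$ need not be geometric, nor lie in the same connected component as the geometric stability conditions. For example, the theorem applies to the moduli spaces of King-stable modules over the endomorphism algebra of any tilting bundle on $X$, for every stability parameter. The second part applies to the Hirzebruch surfaces $\mathbb F_e$ with $e\geq3$, which are Poisson, so the statement in the journal version of \cite{LZ} is false. Singular moduli spaces for the class of a point and non-geometric stability conditions were found earlier in \cite{TX,Vil}.

The proofs in \cite{LZ,Moz} compare the phases of $E$ and $E\otimes K_X$. Such a comparison fails for general stability conditions: already on $\mathbf P^2$ the global dimension takes every value in $[2,\infty)$ \cite{FLLQ}. We compare phases on an anticanonical elliptic curve $C$ instead. Obstructions for $E$ occur only if $E|_C$ has two summands whose phases differ by at least one. There are then two steps. The first uses no stability, and shows that the phases of the restriction of a simple object cannot have certain gaps. The second truncates an object coming from $C$ with respect to $\sigma$, and uses it to produce such a gap whenever the phases of $E|_C$ are too far apart.

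Restriction to an anticanonical curve is a well-established tool. It is used for exceptional sheaves in \cite{KO}, for admissible subcategories in \cite{Pir}, and for symplectic leaves in \cite{Ra}. Our Lemma \ref{lem:lift} is a variant of Rains' argument for the smoothness of these leaves.

\medskip
\textbf{Future work.} The theorem does not cover surfaces with $-K_X$ nef and $K_X^2=0$. If $K_X$ is trivial, smoothness is Inaba's theorem. Otherwise nefness alone is not enough (Remark \ref{rem:nodal}), and we do not know whether it suffices to assume in addition that $|-K_X|$ has a smooth member.

\section*{Notation}
We work over $\C$ and write $K=K_X$. Functors on derived categories are derived. An object $E$ is \emph{simple} if $\Hom(E,E)=\C$ and $\Ext^{<0}(E,E)=0$. We write $\hom$ and $\ext^k$ for dimensions, and put $R=\C[[t]]$.

\section{Stability conditions and anticanonical curves}

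\subsection{Stability conditions and moduli spaces}

A stability condition $\sigma=(Z,\cP)$ on $\Db(X)$ is always locally finite in the sense of \cite{Bri}. This is automatic under the support property. Each $\cP(\phi)$ is then an abelian category of finite length, and its stable objects are simple in the above sense. The inclusion of $\cP(\geq\phi)$ has a right adjoint $\tau_{\geq\phi}$, given by truncating the Harder--Narasimhan filtration.

Simple objects are parametrized by an algebraic space $\Spl(X)$, with tangent space $\Ext^1(E,E)$ and obstructions in $\Ext^2(E,E)$ \cite{In1,Lie}. Let $M_\sigma(v)\subset\Spl(X)$ be the locus of $\sigma$-stable objects of character $v$ and fixed phase. We say that $M_\sigma(v)$ is \emph{smooth} if $\Spl(X)$ is smooth at each of its points. This is the usual notion whenever stability is an open condition, for instance for the tilting stability conditions. Our proofs do not use openness.

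\subsection{Restriction to an elliptic curve}

From here to the end of Section \ref{sec:smooth}, $X$ is a weak del Pezzo surface, that is, $-K$ is nef and big. Then $X$ is $\mathbf P^1\times\mathbf P^1$, $\mathbb F_2$ or an iterated blow-up of $\mathbf P^2$, and $|-K|$ contains a smooth elliptic curve $i:C\hookrightarrow X$ \cite{Dem}. We fix $C$ and write
\[G_C=i^*G,\qquad \Ext^k_C(G,G')=\Ext^k(G_C,G'_C).\]

We recall the structure of $\Db(C)$, which goes back to \cite{At}. A \emph{stable} object of $\Db(C)$ is a shift of a stable bundle or of a skyscraper sheaf. Its phase $\psi$ is increasing in the slope and satisfies $\psi(F[1])=\psi(F)+1$. Bundles have phase in $(0,1)$ and skyscraper sheaves have phase $1$. A stable sheaf is determined by its rank and determinant, and its deformations are identified with those of its determinant.

Every object of $\Db(C)$ is a direct sum of indecomposable objects, which we call its \emph{summands} and count with multiplicity. An indecomposable object is an iterated extension $F_m$ of $m$ copies of a stable object $F$, which we call its \emph{type}. Its phase is $\psi(F)$. There is an autoequivalence taking every $F_m$ to $\cO_{mx}$, for some $x\in C$. If $N,N'$ are indecomposable of types $F,F'$, then Riemann--Roch and Serre duality give
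\begin{equation}\label{eq:hom}
\Hom(N,N')\neq0\iff 0<\psi(F')-\psi(F)<1,\ \text{ or }F'\cong F,\ \text{ or }F'\cong F[1].
\end{equation}

For $G,G'\in\Db(X)$ there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\Ext^k(G,G'\otimes K)\to\Ext^k(G,G')\to\Ext^k_C(G,G')\to\Ext^{k+1}(G,G'\otimes K)\to\cdots
\end{equation}
and a perfect pairing $(a,b)\mapsto\tr(a\circ b)\in H^1(\cO_C)\cong\C$ between $\Ext^k_C(G,G')$ and $\Ext_C^{1-k}(G',G)$.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item The images of $\Ext^k(G,G')$ and $\Ext^{1-k}(G',G)$ under restriction to $C$ are the annihilators of each other.
\item Suppose that $\Hom(E,E)=\C$ and $E_C\neq0$. Then the image of $\Ext^1(E,E)$ is the traceless part of $\Ext^1_C(E,E)$, and $\Ext^2(E,E)\to\Ext^2_C(E,E)$ is injective. If moreover $E$ is simple, then $\Ext^k(E,E)\cong\Ext^k_C(E,E)$ for $k\geq2$.
\end{enumerate}
\end{lemma}

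\begin{proof}
The last map in \eqref{eq:les} is Serre dual to the restriction map on $\Ext^{1-k}(G',G)$. This gives (1). It also shows that restriction is injective on $\Ext^k(E,E)$ whenever it is injective on $\Ext^{2-k}(E,E)$. Together with (1), this gives (2).
\end{proof}

\subsection{Lifting deformations from the curve}

\begin{lemma}\label{lem:lift}
Let $\mathcal X$ be a smooth projective deformation of $X$ over $R$, with an embedding $C_R\subset\mathcal X$ extending $i$. Let $M\in\Db(X)$ satisfy $\Hom(M,M)=\C$ and $M_C\neq0$, and let $\mathcal L$ be the unique line bundle on $\mathcal X$ extending $\det M$. Let $\cN$ be a perfect complex on $C_R$ deforming $M_C$, with $\det\cN\cong\mathcal L|_{C_R}$. Then $\cN$ is the restriction of a perfect complex on $\mathcal X$ deforming $M$.
\end{lemma}

\begin{proof}
Line bundles extend uniquely to each order, because $H^1(\cO_X)=H^2(\cO_X)=0$. We use the deformation theory of perfect complexes \cite[Theorem 3.1.1]{Lie}, \cite{HT}. The obstruction to extending a complex by one order lies in $\Ext^2$, and $\Ext^1$ acts transitively on the extensions. Both are compatible with pullback, and the action of $\beta\in\Ext^1$ changes the determinant by $\tr\beta$.

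Let a subscript $n$ denote reduction modulo $t^{n+1}$. Suppose that $M_n$ has been constructed, with an identification of its restriction with $\cN_n$. The obstruction for $M_n$ restricts to zero on $C$, so it vanishes by Lemma \ref{lem:dual}. Choose an extension $M_{n+1}$. Its restriction differs from $\cN_{n+1}$ by some $\beta\in\Ext^1_C(M,M)$. Since $\det M_{n+1}\cong\mathcal L_{n+1}$, we have $\tr\beta=0$. By Lemma \ref{lem:dual}, $\beta$ lifts to $\Ext^1(M,M)$, so we can correct $M_{n+1}$ to restrict to $\cN_{n+1}$. The existence theorem for complexes \cite[Proposition 3.6.1]{Lie} finishes the proof.
\end{proof}

\section{Gaps between phases}

No stability condition on $X$ appears in this section.

\begin{defn}
An object of $\Db(C)$ has a \emph{gap at} $c\in\mathbb R$ if it is a direct sum $N^-\oplus N^+$ of nonzero objects, where all summands of $N^-$ have phase $\leq c$ and all summands of $N^+$ have phase $\geq c+1$.
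\end{defn}

\begin{prop}\label{prop:gap}
Let $M\in\Db(X)$ satisfy $\Hom(M,M)=\C$, and suppose that $M_C$ has a gap at $c$. Assume one of the following:
\begin{itemize}
\item[(i)] $\ext^1(M,M)\leq1$;
\item[(ii)] all summands of $M_C$ have phase $\geq c-1$.
\end{itemize}
Then $M_C\cong F\oplus F[1]$ for a stable object $F$.
\end{prop}

We first treat a generic situation, and then deform to it.

\begin{lemma}\label{lem:ample}
The hypotheses of Proposition \ref{prop:gap} cannot hold if $-K$ is ample and $M_C$ has no pair of summands of types $F$ and $F[1]$.
\end{lemma}

\begin{proof}
Suppose that they hold. After a shift we have $c\in(0,1]$. Let $\cH^j$ and $N^j$ be the cohomology sheaves of $M$ and of $M_C$. They are related by exact sequences
\begin{equation}\label{eq:tor}
0\to\cH^j\otimes\cO_C\to N^j\to\mathcal Tor_1(\cH^{j+1},\cO_C)\to0,
\end{equation}
where the tensor product of sheaves is underived. The part of $M_C$ below the gap lies in degrees $\geq0$, and the part above it lies in degrees $\leq-1$. The sheaf $N^0$ has phases $\leq c$, and the sheaf $N^{-1}$ has phases $\geq c$. Tensoring by $K$ lowers the phases of bundles and fixes skyscraper sheaves. So \eqref{eq:hom} and the assumption on types give
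\begin{equation}\label{eq:van}
\Hom(N^{-1},N^0\otimes K^n)=0\quad\text{for all }n\geq0.
\end{equation}
In case (ii) we have in the same way $\Hom(N^1,N^0\otimes K^n)=0$ for $n\geq0$, and moreover $N^j=0$ for $j\geq2$.

Put $P=\cH^0$. Let $\Theta\subset P$ be the maximal zero-dimensional subsheaf, and $\bar P=P/\Theta$.

\emph{Step 1: $\mathcal Tor_1(P,\cO_C)=0$.} Let $I\cong K$ be the ideal of $C$, with local generator $z$. Let $P'\subset P$ be the subsheaf killed by $I$, so that $\mathcal Tor_1(P,\cO_C)=P'\otimes K$. If $P'\neq0$, then by Krull's intersection theorem there is a largest $n\geq0$ with $P'\subset I^nP$.

For $j<n$, multiplication by $z$ is injective from $I^jP/I^{j+1}P$ to $I^{j+1}P/I^{j+2}P$. Indeed, $za=z^{j+2}b$ implies $a-z^{j+1}b\in P'\subset I^{j+1}P$. Hence $I^nP/I^{n+1}P\cong(P/IP)\otimes K^n$. By \eqref{eq:tor} we obtain a nonzero composition
\[N^{-1}\twoheadrightarrow P'\otimes K\to(P/IP)\otimes K^{n+1}\hookrightarrow N^0\otimes K^{n+1},\]
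which contradicts \eqref{eq:van}.

It follows that $\Theta$ is supported away from $C$, that $N^{-1}=\cH^{-1}\otimes\cO_C$, and that $I^n\bar P/I^{n+1}\bar P\subset N^0\otimes K^n$ for all $n\geq0$.

\emph{Step 2: $\Ext^2(\bar P,\cH^{-1})=0$, and in case (ii) $\Hom(\cH^1,\bar P)=0$.} Since $C$ is ample, the support of a nonzero subsheaf of $\bar P$ meets $C$. Such a subsheaf is therefore not contained in every $I^n\bar P$. So a nonzero map $\cH^{-1}\to\bar P\otimes K$ induces a nonzero map $N^{-1}\to N^0\otimes K^{n+1}$ for some $n$. By \eqref{eq:van} and Serre duality, the first claim follows. In case (ii), $\cH^2$ is supported away from $C$, so $N^1=\cH^1\otimes\cO_C$. The same argument gives the second claim.

\emph{Step 3: $\Ext^2(\cH^1,\Theta)=0$.} For $A,B\in\Db(X)$ consider the spectral sequence
\begin{equation}\label{eq:ss}
E_2^{p,q}=\bigoplus_j\Ext^p(\cH^j(A),\cH^{j+q}(B))\Rightarrow\Ext^{p+q}(A,B).
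\end{equation}
As $X$ is a surface, the only differentials are $E_2^{0,q}\to E_2^{2,q-1}$. In particular the terms $E_2^{1,q}$ survive. Take $A=B=M$.

In case (i) we get $\ext^1(P,P)\leq1$. We have $\Hom(\Theta,\bar P)=0=\Ext^2(\bar P,\Theta)$, so Mukai's lemma (see \cite{KO}) gives $\ext^1(\Theta,\Theta)\leq\ext^1(P,P)$. Indeed, $H^1$ of the fibre of $\RHom(P,P)\to\RHom(\Theta,\bar P)$ injects into $\Ext^1(P,P)$ by the first vanishing, and surjects onto $\Ext^1(\Theta,\Theta)$ by the second. Since $\ext^1(\Theta,\Theta)=2\hom(\Theta,\Theta)$, we conclude that $\Theta=0$.

In case (ii), $\Hom(M,M)=\C$ gives $E_2^{1,-1}=0$, so $\Ext^1(\cH^1,P)=0$. By Step 2, $\Ext^1(\cH^1,\Theta)=0$. Let $\Theta_1\subset\cH^1$ be the maximal zero-dimensional subsheaf. Since $\Ext^2(\cH^1/\Theta_1,\Theta)=0$, we get $\Ext^1(\Theta_1,\Theta)=0$ and $\Ext^2(\cH^1,\Theta)\cong\Ext^2(\Theta_1,\Theta)$. The last group vanishes because $\chi(\Theta_1,\Theta)=0$.

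\emph{Step 4: $M$ is decomposable.} There is a triangle $M'\to M\to M''$ in which $M'$ has cohomology sheaves $\cH^j$ in degrees $j<0$ and $\Theta$ in degree $0$, while $M''$ has $\bar P$ in degree $0$ and $\cH^j$ in degrees $j>0$. Apply \eqref{eq:ss} to $A=M''$ and $B=M'$. By Steps 2 and 3,
\[E_2^{2,-1}=\Ext^2(\bar P,\cH^{-1})\oplus\Ext^2(\cH^1,\Theta)=0.\]
So every map $g:\bar P\to\Theta$ is induced by a map $M''\to M'$. The composition $M\to M''\to M'\to M$ is a scalar and acts nilpotently on $P$, so $g=0$. Thus $\bar P$ and $\Theta$ have disjoint supports, and $E_2^{1,0}=\Ext^1(\bar P,\Theta)=0$. Therefore $\Ext^1(M'',M')=0$ and $M\cong M'\oplus M''$.

By Step 1, $M'_C$ lies in degrees $\leq-1$ and $M''_C$ lies in degrees $\geq0$. They are the two sides of the gap, so both are nonzero. This contradicts $\Hom(M,M)=\C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Suppose that $M_C$ is not of the stated form. Pulling $M$ back to the blow-up of a point of $C$ changes neither $\RHom(M,M)$ nor $M_C$. Doing this if $X$ is $\mathbf P^1\times\mathbf P^1$ or $\mathbb F_2$, we may assume that $X$ is obtained from $\mathbf P^2$ by successively blowing up points $p_1,\dots,p_l$ on the strict transforms of the smooth cubic $C$.

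The logarithm identifies the group of deformations of $\cO_C$ over $R$ with the additive group $tR$. Write $L_\lambda$ for the line bundle given by $\lambda\in tR$. For a stable sheaf $S$, let $S(\lambda)$ be its deformation with determinant $\det S\otimes L_\lambda$.

Choose $a_1,\dots,a_l\in\C$ linearly independent over $\mathbb Q$, and sections $p_j(t)$ of $C_R$ with $\cO(p_j(t)-p_j)=L_{a_jt}$. Blowing up these sections successively gives a deformation $\mathcal X$ of $X$ with anticanonical divisor $C_R$. On the geometric generic fibre $X'$, no nonzero divisor class restricts trivially to $C$. Indeed, the coefficients of the exceptional divisors in such a class vanish by the choice of the $a_j$, and the remaining coefficient vanishes by degree. So every curve on $X'$ meets $C$. As $C^2>0$, the divisor $-K_{X'}$ is ample.

Let $S_1[n_1],\dots,S_k[n_k]$ be the stable factors of all summands of $M_C$, with multiplicity, where the $S_j$ are sheaves. For any $\lambda_1,\dots,\lambda_k\in tR$, each summand deforms to an iterated extension of the corresponding objects $S_j(\lambda_j)[n_j]$. To see this, transform the summand to $\cO_{mx}$ by an autoequivalence, and deform the divisor $mx$ to a sum of $m$ sections. Let $\cN$ be the direct sum of these deformations. The determinant condition of Lemma \ref{lem:lift} is a single equation
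\[\sum_{j=1}^k(-1)^{n_j}\lambda_j=\lambda,\]
where $\lambda\in tR$ is fixed.

If $k\geq3$, choose a solution with pairwise distinct $\lambda_j$. Then the sheaves $S_j(\lambda_j)$ have pairwise distinct determinants on the generic fibre. If $k=2$, choose any solution. If the two stable factors had the form $F,F[1]$ on the generic fibre, then comparing ranks and determinants would show the same on the special fibre, which we have excluded. In both cases the geometric generic fibre of $\cN$ has no pair of summands of types $F$ and $F[1]$.

Lift $\cN$ to $\mathcal X$ by Lemma \ref{lem:lift}. The resulting object on $X'$ satisfies the hypotheses of the proposition, by semicontinuity and because the phases have not changed. The algebraic closure of $\C((t))$ is isomorphic to $\C$, so this contradicts Lemma \ref{lem:ample}.
\end{proof}

\section{Smoothness and Poisson structures}\label{sec:smooth}

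Fix a stability condition $\sigma=(Z,\cP)$ and a $\sigma$-stable object $E$ of phase $\phi$. Write $\tau=\tau_{\geq\phi}$.

\subsection{Self-extensions of a stable object}

\begin{lemma}\label{lem:tower}
Suppose that $E_C=A\oplus B\oplus N$, with $A$ and $B$ indecomposable. For every $n\geq1$ there are an iterated extension $E_n\in\cP(\phi)$ of $n$ copies of $E$ and a surjection $\pi_n:E_n\to E$ in $\cP(\phi)$ such that:
\begin{enumerate}
\item the inclusion $N\to E_C$ lifts to $(E_n)_C$;
\item for each $W\in\cP(\geq\phi)$ and all sufficiently large $n$, every map $w:W\to E_n$ satisfies $\pi_n\circ w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $E_n$ inductively, together with an injection $\iota_n:E\to E_n$ which spans $\Hom(E,E_n)$, and a decomposition $(E_n)_C=A_n\oplus B_n\oplus N_n$ for which $\iota_n$ and $\pi_n$ restrict to diagonal maps. The object $A_n$ will be an iterated extension of copies of $A$, and the component $\iota_A:A\to A_n$ will be an injection of shifted sheaves. The same will hold for $B$. Start with $E_1=E$.

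Since $\iota_A$ and $\iota_B$ are nonzero, Serre duality provides $\beta_A\in\Ext^1(A_n,A)$ and $\beta_B\in\Ext^1(B_n,B)$ with
\[\tr(\beta_A\circ\iota_A)=1,\qquad\tr(\beta_B\circ\iota_B)=-1.\]
The class $\beta=\beta_A\oplus\beta_B\oplus0$ annihilates $\Hom(E,E_n)$. By Lemma \ref{lem:dual} it is the restriction of some $\alpha\in\Ext^1(E_n,E)$. Define $E_{n+1}$ by the triangle
\[E\xrightarrow{\iota_{n+1}}E_{n+1}\to E_n\xrightarrow{\alpha}E[1],\]
and let $\pi_{n+1}$ be the composition of the second map with $\pi_n$. On $C$ this triangle is a direct sum of three triangles, of which the last is split. This gives the decomposition and property (1). The class $\alpha\circ\iota_n$ is nonzero, because it is nonzero on $C$. So $\iota_{n+1}$ spans $\Hom(E,E_{n+1})$.

Thus $E_{n+1}$ has a unique stable subobject in $\cP(\phi)$, with quotient $E_n$. By induction the subobjects of $E_n$ form a chain, and every proper one is killed by $\pi_n$. A map $W\to E_n$ factors through the Harder--Narasimhan factor $W^0$ of $W$ of phase $\phi$, which may be zero. If $n$ exceeds the length of $W^0$, the image is a proper subobject. This proves (2).
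\end{proof}

\subsection{Bounds on phases of the restriction}

\begin{prop}\label{prop:bound}
Suppose that $E_C$ has at least three summands, and let $F$ be the type of one of them. Then there is a stable object $J\in\Db(C)$ such that $\Hom(J,E_C)=0$, and
\[\text{either}\quad\psi(F)\leq\psi(J)<\psi(F)+1,\quad\text{or}\quad J\cong F[1].\]
\end{prop}

\begin{proof}
Consider the exceptional collections $(G_1,\dots,G_l)$ for which the subcategory
\[\cD=\{Y\in\Db(X):\RHom(G_j,Y)=0\text{ for all }j\}\]
contains $E$ and is preserved by $\tau$. The empty collection is one of them, and $l$ is bounded by the rank of $\mathrm K(X)$. Choose such a collection with $l$ maximal. The subcategory $\cD$ is admissible \cite{BK}, so its inclusion has a right adjoint $\Psi$. Put
\[\cU=\cD\cap\cP(\geq\phi),\qquad W=\tau\Psi i_*F\in\cU.\]
The category $\cU$ contains all the objects $E_n$ of Lemma \ref{lem:tower}.

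The map $W\to\Psi i_*F$ corresponds by adjunction to a map $\epsilon:W_C\to F$, and its cone lies in $\cP(<\phi)$. Hence for every $G\in\cU$ the map
\begin{equation}\label{eq:univ}
\Ext^k(G,W)\to\Ext^k(G_C,F),\qquad g\mapsto\epsilon\circ g_C,
\end{equation}
is bijective for $k\leq0$ and injective for $k=1$. We deduce that
\begin{equation}\label{eq:sum}
\Hom(W_C,G_C)=\Hom(W,G)|_C+\Hom(F,G_C)\circ\epsilon\qquad\text{for all }G\in\cU.
\end{equation}
Indeed, let $a\in\Ext^1_C(G,W)$ annihilate the right hand side. Since it annihilates the first term, Lemma \ref{lem:dual} shows that it lifts to $\Ext^1(G,W)$. Since it annihilates the second, $\epsilon\circ a=0$. So $a=0$ by \eqref{eq:univ}.

\emph{Step 1: every map $h:W_C\to E_C$ factors through $\epsilon$.} We may assume that $h$ maps into a single summand. Take two other summands as $A$ and $B$ in Lemma \ref{lem:tower}. Then $h$ lifts to $h_n:W_C\to(E_n)_C$ for all $n$. By \eqref{eq:sum}, we can write $h_n=w_C+f\circ\epsilon$ with $w:W\to E_n$. For large $n$ we have $\pi_n\circ w=0$, so $h=(\pi_n)_C\circ f\circ\epsilon$.

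\emph{Step 2: $\epsilon$ is split surjective.} Let $F_m$ be a summand of $E_C$ of type $F$. By \eqref{eq:univ} for $G=E$, the surjection $F_m\to F$ factors through $\epsilon$. So there is a summand $N$ of $W_C$ and a nonzero composition $F_m\to N\xrightarrow{\epsilon}F$. By \eqref{eq:hom}, $N\cong F_{m'}$ for some $m'$. The subobjects of $F_{m'}$ of the same phase form a chain, so $F_m\to N$ is surjective and $m'\leq m$. Hence there is an injection $N\to F_m$. By Step 1 it factors through $\epsilon|_N$, which is therefore an isomorphism.

Write $W_C=F\oplus J$, with $\epsilon$ the first projection. Step 1 says that $\Hom(J,E_C)=0$. In particular $\Hom(J,F_m)=0$, and so $\Hom(J,F)=0$ by \eqref{eq:hom}.

\emph{Step 3: $J\neq0$.} Suppose that $W_C=F$. Then \eqref{eq:univ} and \eqref{eq:les} give $\Ext^{\leq1}(G,W\otimes K)=0$ for $G\in\cU$. By Serre duality,
\begin{equation}\label{eq:proj}
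\Ext^{\geq1}(W,G)=0\qquad\text{for all }G\in\cU.
\end{equation}
Together with \eqref{eq:univ} for $G=W$, this shows that $W$ is exceptional. By \eqref{eq:proj}, any map $W\to E$ lifts to every $E_n$, so it is zero by Lemma \ref{lem:tower}. Also $\Ext^{<0}(W,E)=0$ by comparing phases. Thus $\RHom(W,E)=0$.

Now let $Y\in\cD$ satisfy $\RHom(W,Y)=0$. Then $\Ext^k(W,\tau Y)=\Ext^k(W,Y)=0$ for $k\leq0$, and $\Ext^k(W,\tau Y)=0$ for $k\geq1$ by \eqref{eq:proj}. So $(W,G_1,\dots,G_l)$ is a longer collection of the kind considered above, a contradiction.

\emph{Step 4: the phase of $J$.} Taking $G=W$ in \eqref{eq:univ} gives
\[\Hom(W,W)=\C,\qquad\ext^1(W,W)\leq\ext^1(F\oplus J,F)=1+\hom(F,J).\]
By \eqref{eq:sum} for $G=W$, the space $\Hom(J,W_C)$ is spanned by the inclusion. So $\Hom(J,J)=\C$, and $J$ is stable.

If $\Hom(F,J)\neq0$, the conclusion follows from \eqref{eq:hom}. Suppose that $\Hom(F,J)=0$. Since $\Hom(J,F)=0$ as well, $J$ is not isomorphic to $F[\pm1]$, and either $\psi(J)=\psi(F)$ or $|\psi(J)-\psi(F)|\geq1$. Since $\ext^1(W,W)\leq1$, Proposition \ref{prop:gap}(i) excludes the second possibility.
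\end{proof}

\begin{cor}\label{cor:neg}
Either $\Ext^{<0}_C(E,E)=0$, or $E_C\cong F\oplus F[1]$ for a stable object $F$.
\end{cor}

\begin{proof}
Suppose that $\Hom(N[k],N')\neq0$ for some summands $N,N'$ of $E_C$ and some $k\geq1$. Then $\psi(N')\geq\psi(N)+k$. If $E_C=N\oplus N'$, we apply Proposition \ref{prop:gap}(ii) with $c=\psi(N)$.

Suppose that there are at least three summands. Let $F$ be the type of a summand of lowest phase, and choose it to be the type of $N$ if $N$ has lowest phase. Take $J$ as in Proposition \ref{prop:bound} and put $c=\psi(J)$. All summands of $E_C$ have phase $\geq c-1$. Since $\Hom(J,E_C)=0$, none has phase in $(c,c+1)$. By Proposition \ref{prop:gap}(ii), $E_C$ has no gap at $c$. So all its phases lie in
\[[\psi(F),c]\subset[\psi(F),\psi(F)+1].\]
This forces $k=1$, $\psi(N)=\psi(F)$ and $\psi(N')=c=\psi(F)+1$. Hence $N$ has type $F$, $N'$ has type $F[1]$, and $J\cong F[1]$. But then $\Hom(J,N')\neq0$, a contradiction.
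\end{proof}

\subsection{Smoothness}

\begin{theorem}\label{thm:smooth}
Let $X$ be a weak del Pezzo surface, $\sigma$ any stability condition on $\Db(X)$, and $E$ a $\sigma$-stable object. Then $\Spl(X)$ is smooth at $E$, and $\Ext^{\geq3}(E,E)=0$. Moreover $\Ext^2(E,E)=0$ unless $E_C=0$ or $E_C\cong F\oplus F[1]$ with $F$ stable.

In particular $M_\sigma(v)$ is smooth for every $v$. It has dimension $1-\chi(v,v)$ at each point if $\ch_0(v)\neq0$ or $K.\ch_1(v)\neq0$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:neg} there are three cases.

\emph{Case 1: $E_C\neq0$ and $\Ext_C^{<0}(E,E)=0$.} By Lemma \ref{lem:dual} and Serre duality on $C$, we have $\Ext^k(E,E)\cong\Ext_C^{1-k}(E,E)^*=0$ for $k\geq2$. So there are no obstructions.

\emph{Case 2: $E_C=0$.} This is the situation of a symplectic surface. Every deformation $E_A$ over a local Artin ring $A$ is supported away from $C$, so $E_A\otimes K\cong E_A$. In particular $\ext^2(E,E)=1$ and $\Ext^{\geq3}(E,E)=0$. The minimal free complex representing $\RHom(E_A,E_A)$ has the form $A\to A^e\to A$, and it is self-dual. The first differential vanishes because the identity generates the first term. By duality so does the second. Hence $\Ext^1(E_A,E_A)$ is free and commutes with base change. The $T^1$-lifting theorem \cite{Ka} gives smoothness.

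\emph{Case 3: $E_C\cong F\oplus F[1]$.} By Lemma \ref{lem:dual}, we have $\ext^2(E,E)=1$ and $\Ext^{\geq3}(E,E)=0$, and $\Ext^1(E,E)$ surjects onto the traceless part $V$ of $\Ext^1_C(E,E)$, which has dimension two. The object $E$ has rank zero and $K.\ch_1(E)=0$. By the Hodge index theorem,
\[2-\ext^1(E,E)=\chi(E,E)=-\ch_1(E)^2\geq0.\]
So $\Ext^1(E,E)\cong V$ and $\ch_1(E)=0$, that is, $\det E\cong\cO_X$.

For a deformation $\mathcal F$ of $F$ over $R$ and $b\in\C$, the cone of $bt:\mathcal F\to\mathcal F$ is a deformation of $F\oplus F[1]$ with trivial determinant. Its Kodaira--Spencer class has the class of $\mathcal F$ as its component in $\Ext^1(F,F)$, and $\pm b$ as its component in $\Ext^1(F[1],F)=\C$. These classes exhaust $V$. By Lemma \ref{lem:lift} with $\mathcal X=X_R$, every tangent vector to $\Spl(X)$ at $E$ is therefore tangent to a formal arc.

Write the completed local ring at $E$ as $\C[[x,y]]/\mathfrak a$. The lowest order homogeneous part of a nonzero element of $\mathfrak a$ would vanish on the tangent vector of every arc, hence identically. So $\mathfrak a=0$.
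\end{proof}

\subsection{Poisson structures}

The cotangent space of $\Spl(X)$ at $E$ is $\Ext^1(E,E\otimes K)$. For $s\in H^0(X,-K)$, define
\[\theta_s(\alpha,\beta)=\tr\big(s\cdot(\alpha\circ\beta)\big)\in H^2(X,K)\cong\C,\qquad\alpha,\beta\in\Ext^1(E,E\otimes K).\]
By \cite[Lemma 3.1 and Theorem 3.2]{LZ}, $\theta_s$ is a Poisson structure provided that the moduli space is smooth. The proof there is local and uses only smoothness, simplicity and a local universal family, so it applies to the smooth locus of $\Spl(X)$. Theorem \ref{thm:smooth} now gives the following.

\begin{cor}\label{cor:poisson}
On a weak del Pezzo surface, $\theta_s$ is a Poisson structure on $M_\sigma(v)$ for every stability condition $\sigma$, every character $v$ and every $s\in H^0(X,-K)$.
\end{cor}

\section{Singular Bridgeland moduli spaces}

In this section $(X,H)$ is an arbitrary polarized smooth projective surface.

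\subsection{Tilting stability conditions}

For $q>\frac12s^2$, let $\sigma_{s,q}$ be the stability condition of \cite{LZ} with twisting divisor $D=0$. Its heart is the tilt of $\mathrm{Coh}(X)$ at the value $s$ of the slope $H.\ch_1/(H^2\ch_0)$, and its central charge is
\[Z_{s,q}=(-\ch_2+qH^2\ch_0)+i(H.\ch_1-sH^2\ch_0).\]
To a sheaf $G$ we attach the point $[H^2\ch_0(G):H.\ch_1(G):\ch_2(G)]$ of the projective plane with affine coordinates $[1:s:q]$. We use the following standard facts; see \cite[Section 6]{MS} and \cite[Section 1]{LZ}.
\begin{itemize}
\item[(a)] A slope-stable torsion-free sheaf of slope $>s$, or a torsion-free sheaf of rank one on an integral curve, is $\sigma_{s,q}$-stable for $q\gg0$.
\item[(b)] The stability of $G$ is constant along the part above the parabola $q=\frac12s^2$ of any non-vertical line through the point of $G$.
\item[(c)] Tensoring by $\cO(nH)$ increases $s$ by $n$ and preserves $q-\frac12s^2$.
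\item[(d)] Walls are locally finite. In particular, a $\sigma_0$-semistable object is stable for a sufficiently close $\sigma$ if all its nonzero proper subobjects of the same $\sigma_0$-phase have smaller $\sigma$-phase.
\end{itemize}

\subsection{A singular point}

\begin{theorem}\label{thm:singular}
Suppose that $-K$ is not nef. Then there are $q>0$ and a $\sigma_{0,q}$-stable sheaf $E$ of rank one at which $\Spl(X)$ is singular.
\end{theorem}

\begin{proof}
Let $\Gamma$ be an integral curve with $d=K.\Gamma>0$, and let $\nu:\tilde\Gamma\to X$ be its normalization. Choose distinct smooth points $x,y\in\Gamma$, and put
\[T_1=\nu_*\cO_{\tilde\Gamma},\qquad T_2=\nu_*\big(\nu^*K(-dx)\big),\qquad T=T_1\oplus T_2,\qquad G=I_{\{x,y\}}(nH),\]
where $n\gg0$. The sheaves $T_1$ and $T_2$ have the same character. Define
\[E=\ker\big(\cO(nH)\oplus T_1\oplus T_2\to\cO_x\oplus\cO_y\big),\]
where $\cO(nH)$ maps onto $\cO_x\oplus\cO_y$, $T_1$ onto $\cO_x$, and $T_2$ onto $\cO_y$. Then $E$ is an extension
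\[0\to G\to E\to T\to0,\]
and its torsion subsheaf is $T_1(-x)\oplus T_2(-y)$. Comparing degrees, and using the inclusion $T_2\subset T_1(-x)\otimes K$, we get
\begin{equation}\label{eq:special}
\Hom(T,E)=0,\qquad\Hom(T,E\otimes K)\neq0.
\end{equation}

\emph{Step 1: $E$ is stable.} Put $\mu=\ch_2(T_1)/H.\Gamma$. The line through the points of $G$ and $T_1$ is
\[q=\tfrac12n^2-\tfrac2{H^2}+\mu(s-n).\]
At $s=n-1$ on this line, $q-\frac12s^2$ tends to infinity with $n$. So $G$ is stable there, by (c) and by (a) applied to $I_{\{x,y\}}$. At $s=0$ the value $q_0$ of $q$ also tends to infinity. By (a) and (b), the sheaves $G$, $T_1$ and $T_2$ are $\sigma_{0,q_0}$-stable of the same phase. They are the Jordan--H\"older factors of $E$.

By \eqref{eq:special}, every nonzero proper subobject of $E$ of this phase contains $G$. So it has character $\ch(G)+k\ch(T_1)$ with $k\in\{0,1\}$, while $E$ corresponds to $k=2$. On these characters,
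\[-\frac{\operatorname{Re}Z_{0,q}}{\operatorname{Im}Z_{0,q}}=\mu-\frac{(q-q_0)H^2}{nH^2+kH.\Gamma}.\]
This is strictly increasing in $k$ when $q>q_0$. By (d), $E$ is $\sigma_{0,q}$-stable for $q$ slightly larger than $q_0$.

\emph{Step 2: the obstruction spaces of the extensions.} Let $E_e$ be the extension given by $e\in\Ext^1(T,G)$. Its torsion subsheaf embeds into $T$, and the quotient by the torsion has rank one. A map $E_e\to E_e\otimes K$ induces a section of $K$ on this quotient. After subtracting that section times the identity, the map lands in the torsion subsheaf. It then vanishes on $G$, because $\Hom(G,T\otimes K)=0$ for $n\gg0$. By Serre duality,
\begin{equation}\label{eq:ext2}
\ext^2(E_e,E_e)=h^0(K)+\hom(T,E_e\otimes K).
\end{equation}
Moreover, $\Hom(T,E_e\otimes K)$ is the space of maps $f:T\to T\otimes K$ with $(e\otimes K)\circ f=0$.

We claim that this space is zero for some $e$. Put $T^*=\mathcal Ext^1(T,\cO_X)$, so that $\Ext^1(T,\cO(aH))=H^0(T^*(aH))$. Composition with $f$ is induced by a map $f^*:T^*\to T^*\otimes K$. On the smooth locus of $\Gamma$, this is a twist of the transpose of the map of vector bundles $f$. As $\Hom(T,T\otimes K)$ is finite-dimensional, we can choose distinct smooth points $x_1,\dots,x_r\in\Gamma\setminus\{x,y\}$ and vectors $\xi_j\in T^*|_{x_j}$ such that $f^*\xi_j=0$ for all $j$ implies $f=0$.

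For some $a$ there is a section $e'$ of $T^*(aH)$ with the values $\xi_j$, up to nonzero scalars. These choices do not depend on $n$. For $n\gg0$ there is a map $z:\cO(aH)\to G$ which vanishes at no $x_j$. Put $e=z\circ e'$. If $(e\otimes K)\circ f=0$, then composing with $G\subset\cO(nH)$ gives $z\cdot f^*(e')=0$. So $f^*\xi_j=0$ for all $j$, and $f=0$. This proves the claim.

\emph{Step 3: conclusion.} By semicontinuity, the general $E_e$ is simple and has $\ext^2(E_e,E_e)=h^0(K)$. By \eqref{eq:special} and \eqref{eq:ext2}, $\ext^2(E,E)>h^0(K)$. Since $\chi(E_e,E_e)$ is constant, $\ext^1(E,E)>\ext^1(E_e,E_e)$ for general $e$. The sheaf $E$ belongs to this irreducible family, so the dimension of the tangent space of $\Spl(X)$ is not locally constant at $E$.
\end{proof}

\begin{rem}
The sheaf $E\otimes(\det E)^{-1}$ has character $(1,0,-m)$, where $m=2nH.\Gamma+\text{const}>0$. It is stable for a tilting stability condition with the same $H$ and another twisting divisor. On a regular surface, the singular moduli space is therefore reached from the Hilbert scheme of $m$ points by wall-crossing.
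\end{rem}

\begin{rem}\label{rem:nodal}
Bigness cannot be dropped from Theorem \ref{thm:smooth}. Blow up nine smooth points of a nodal plane cubic, chosen so that $K$ is nontrivial on the strict transform $C$. Then $-K=C$ is nef. The ideals $I_x\subset\cO_C$ of the points $x\in C$ form a connected family of sheaves on $X$, and they are stable for $q\gg0$ by (a). The space $\Hom(I_x,I_x\otimes K)$ vanishes when $x$ is a smooth point. It is nonzero at the node, where $I_x$ is the direct image of a line bundle on $\mathbf P^1$. As in Step 3 above, the moduli space is singular there.
\end{rem}

\end{document}
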